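\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\title{A Short Proof for the F-modeling based Empirical Bayes Estimator of Variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the empirical Bayes estimation of many variances under an arbitrary prior. Kwon and Zhao expressed the Bayes rule for a scale-invariant loss through the marginal distribution function of the sample variances, and showed that the plug-in version of this rule is uniformly consistent. We give a short, self-contained proof of both parts of their result. The formula takes one exchange of integrals. The consistency follows because the estimator is built from a weighted mean of the observations above a threshold, and such a mean is monotone in the threshold. The argument also needs fewer assumptions: with four or more degrees of freedom, it applies to every prior.
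\end{abstract}

{\bf Keywords: empirical distribution function, mean residual life, monotonicity, uniform convergence.}

\section{Introduction}\label{sec:intro}

Empirical Bayes methods, which go back to \cite{Robbins:1956}, learn a Bayes rule from many parallel problems. In the terminology of \cite{Efron:2014}, one either estimates the prior (g-modeling) or writes the rule in terms of the marginal density and estimates that density (f-modeling). For the estimation of variances, \cite{Kwon:Zhao:2023} found a rule that requires only the marginal distribution function $F$, and called the approach F-modeling. Their main result has two parts: a formula for the Bayes rule in terms of $F$ (their Theorem 2.3), and the uniform convergence of the estimator obtained by substituting the empirical distribution function (their Theorem 3.2). They derive the first part by solving two differential equations, and the second from a bracketing theorem for empirical processes.

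Formulas that recover posterior moments from the marginal distribution have a long history; see \cite{Cressie:1982}. In exponential families with a scale parameter, writing a posterior moment as a tail integral of the marginal density is a classical device (\citealp{Singh:Wei:1992, Pensky:Singh:1999}). For sample variances, \cite{Ignatiadis:Sen:2025} used a similar exchange of integrals to represent conditional p-values. \cite{Zhao:Sugasawa:2026} expressed the posterior moment generating function of the precision through the marginal density, using the same exponential factorization as (\ref{eqn:shift}) below.

The convergence problem is related to the estimation of mean residual life. \cite{Yang:1978} established uniform consistency of the empirical mean residual life on bounded intervals. \cite{Hall:Wellner:2017} extended it to growing intervals by means of weighted Glivenko--Cantelli theorems, and \cite{Lo:2015} gave a treatment by bracketing. The last two papers, like \cite{Kwon:Zhao:2023}, control the numerator and the denominator of the estimator uniformly and then pass to the ratio.

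In this work, we prove both parts of the result of Kwon and Zhao using only Tonelli's theorem and the strong law of large numbers. For the formula, we apply the classical tail-integral device, for which we claim no novelty. For the convergence, we work with the ratio itself. It is monotone, so it is enough to control it at finitely many points. Monotonicity of a tail mean is familiar from reliability theory, where this mean is called the vitality function (\citealp{Kupka:Loo:1989}), and the passage from a finite grid to uniform convergence is the argument of \cite{Polya:1920}. Our contribution is to combine the two for this estimator. Doing so removes the empirical process theory, the separate uniform laws and the perturbation bound for the ratio. It also removes the integrability conditions at the origin.

\section{Bayes and Empirical Bayes Estimators for Variances}\label{sec:npeb}

Let the pairs $(\sigma_i^2,s_i^2)$, $i=1,2,\ldots$, be independent, with
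\begin{equation}\label{eqn:model}
s_i^2\mid\sigma_i^2\sim\sigma_i^2\chi_k^2/k,\qquad \sigma_i^2\sim G,
\end{equation}
where $G$ is any distribution on $(0,\infty)$. We observe $s_1^2,\ldots,s_N^2$. The sampling density is
\[
p(t\mid\sigma^2)=\frac{(k/2)^{k/2}}{\Gamma(k/2)}\,\frac{t^{k/2-1}}{(\sigma^2)^{k/2}}\exp\left(-\frac{kt}{2\sigma^2}\right),\qquad t>0.
\]
For each $t$ it is positive and bounded in $\sigma^2$, so the marginal density $f(t)=\int p(t\mid\sigma^2)\,dG(\sigma^2)$ is positive and finite. In particular, the marginal distribution function $F$ is continuous with support $(0,\infty)$. The loss is
\begin{equation}\label{eqn:loss}
L_1=\sum_{i=1}^N\left(\frac{\sigma_i^2}{\hat\sigma_i^2}-1\right)^2 .
\end{equation}

Put $w(t)=t^{1-k/2}$, and define
\[
A(u)=\int_u^\infty t\,w(t)\,dF(t),\qquad B(u)=\int_u^\infty w(t)\,dF(t),\qquad m(u)=\frac{A(u)}{B(u)}.
\]
Thus $m(u)$ is the $w$-weighted mean of $F$ above the threshold $u$. \cite{Kwon:Zhao:2023} assume that $A(0)<\infty$ and $B(0)<\infty$. We assume only
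\begin{equation}\label{eqn:cond}
A(1)=\int_1^\infty t^{2-k/2}\,dF(t)<\infty ,
\end{equation}
which is automatic when $k\ge4$. Under (\ref{eqn:cond}), we have $0<B(u)\le A(u)/u<\infty$ for every $u>0$, and $m$ is continuous on $(0,\infty)$.

\begin{theorem}\label{theorem:formula}
Assume Model (\ref{eqn:model}) and Condition (\ref{eqn:cond}). The Bayes estimator of $\sigma_i^2$ under the loss (\ref{eqn:loss}) is $\hat\sigma_B^2(s_i^2)$, where
\begin{equation}\label{eqn:bayes}
\hat\sigma_B^2(u)=\frac k2\{m(u)-u\}
=\frac k2\left\{\frac{\int_u^\infty t^{-(k/2-2)}\,dF(t)}{\int_u^\infty t^{-(k/2-1)}\,dF(t)}-u\right\}.
\end{equation}
\end{theorem}

The reason is that the weight $w$ cancels the power of $t$ in the chi-square density. What remains is exponential in $t$, and the mean excess of an exponential distribution over any threshold is its scale parameter.

Let $A_N$, $B_N$ and $m_N$ be defined with the empirical distribution function in place of $F$. With $M_N=\max_{j\le N}s_j^2$, this means
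\[
m_N(u)=\frac{A_N(u)}{B_N(u)}
=\frac{N^{-1}\sum_{j\le N}s_j^2\,w(s_j^2)\,\mathbb{I}(s_j^2\ge u)}{N^{-1}\sum_{j\le N}w(s_j^2)\,\mathbb{I}(s_j^2\ge u)},
\qquad 0\le u\le M_N .
\]
The F-modeling based empirical Bayes estimator of $\sigma_i^2$ is $\hat\sigma_N^2(s_i^2)$, where
\begin{equation}\label{eqn:febv}
\hat\sigma_N^2(u)=
\begin{cases}
u, & \text{if } u\ge M_N,\\
\frac k2\{m_N(u)-u\}, & \text{otherwise}.
\end{cases}
\end{equation}
Kwon and Zhao use the same function for indices selected from the data. They also use it for finite Bayes inference (\citealp{Efron:2019}), where it is evaluated at a new sample variance $s_0^2$.

\section{Theoretical Properties}\label{sec:analytic}

The error of (\ref{eqn:febv}) at a point $u<M_N$ is $(k/2)\{m_N(u)-m(u)\}$. Raising $u$ deletes the smallest terms from the weighted mean $m_N(u)$, and so cannot lower it. This observation gives the following theorem.

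\begin{theorem}\label{theorem:uniform}
Assume Model (\ref{eqn:model}) and Condition (\ref{eqn:cond}). For every $0<D<\infty$, as $N\to\infty$,
\[
\sup_{0<u\le D}\left|\hat\sigma_N^2(u)-\hat\sigma_B^2(u)\right|\overset{a.s.}{\longrightarrow}0 .
\]
\end{theorem}

\cite{Kwon:Zhao:2023} state their results on the set $\mathcal D^\delta=\{u>0:B(u)>\delta\}$, where $\delta>0$. This set is bounded, because $B(u)\to0$ as $u\to\infty$. Restricting the supremum in Theorem \ref{theorem:uniform} therefore yields their Theorem 3.2, together with their Corollaries 3.1 and 3.2.

\begin{corollary}\label{cor:original}
Assume Model (\ref{eqn:model}) and Condition (\ref{eqn:cond}), and let $\delta>0$. For any sets $\mathcal C_N\subseteq\{1,\ldots,N\}$, which may depend on the data or contain all indices,
\[
\sup_{i\in\mathcal C_N,\ s_i^2\in\mathcal D^\delta}\left|\hat\sigma_N^2(s_i^2)-\hat\sigma_B^2(s_i^2)\right|\overset{a.s.}{\longrightarrow}0,
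\qquad
\sup_{s_0^2\in\mathcal D^\delta}\left|\hat\sigma_N^2(s_0^2)-\hat\sigma_B^2(s_0^2)\right|\overset{a.s.}{\longrightarrow}0 .
\]
Here a supremum over the empty set is zero.
\end{corollary}

\section{Comparison with the Earlier Proof}\label{sec:compare}

To obtain (\ref{eqn:bayes}), \cite{Kwon:Zhao:2023} differentiate under the integral sign, solve a first-order and a second-order differential equation, and determine three constants of integration from limits at the origin. Display (\ref{eqn:moments}) in the Appendix replaces these steps. Its integrals run from $u$ to infinity, so no constants arise and the origin plays no role.

To obtain the convergence, they construct brackets for two classes of functions, apply the Blum--DeHardt theorem to each, bound $A_N$ above and $B_N$ below, and expand the difference of the ratios. Display (\ref{eqn:sandwich}) replaces these steps.

The separate uniform laws are also a real restriction. By Tonelli's theorem, $B(0)$ is a positive multiple of $\int(\sigma^2)^{1-k/2}\,dG(\sigma^2)$. This integral is infinite, for example, when $G$ is exponential and $k\ge4$. In that case $\sup_{u>0}|B_N(u)-B(u)|=\infty$ for every $N$, so the uniform law for the denominator is false, while Theorem \ref{theorem:uniform} still holds.

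\section{Conclusion}\label{sec:conclusion}

The F-modeling formula comes from the exponential form of the weighted likelihood, and its uniform consistency comes from the monotonicity of a tail mean. Neither of the remaining restrictions can be dropped. If (\ref{eqn:cond}) fails, then (\ref{eqn:moments}) shows that the posterior mean of $\sigma^4$ is infinite for every $u>0$, so every estimate in $(0,\infty)$ has infinite posterior risk. If $G$ is the point mass at $1$, then $\hat\sigma_B^2\equiv1$ while $\hat\sigma_N^2(M_N)=M_N\to\infty$ almost surely, so the convergence is not uniform over all the observations. We have not addressed rates of convergence or unequal degrees of freedom.

\appendix

\section{Technical proofs}

\noindent\textbf{Proof of Theorem \ref{theorem:formula}.}
By independence, the posterior of $\sigma^2=\sigma_i^2$ depends on the data only through $u=s_i^2$, and equals $p(u\mid\sigma^2)\,dG(\sigma^2)/f(u)$. Write $\theta=2\sigma^2/k$. The form of the sampling density gives
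\begin{equation}\label{eqn:shift}
w(t)\,p(t\mid\sigma^2)=w(u)\,p(u\mid\sigma^2)\,e^{-(t-u)/\theta}.
\end{equation}
For $j=0,1$, multiply by $(t-u)^j$ and integrate over $t\ge u$ and over the prior. Since $\int_0^\infty y^je^{-y/\theta}\,dy=\theta^{j+1}$ for these $j$, Tonelli's theorem gives
\begin{equation}\label{eqn:moments}
\int_u^\infty(t-u)^j\,w(t)\,dF(t)=w(u)f(u)\,E(\theta^{j+1}\mid u).
\end{equation}
The left sides are $B(u)$ and $A(u)-uB(u)$, which are finite under (\ref{eqn:cond}). The posterior risk of an estimate $d$ is $E(\sigma^4\mid u)/d^2-2E(\sigma^2\mid u)/d+1$. This quadratic in $1/d$ has its unique minimum at
\[
d=\frac{E(\sigma^4\mid u)}{E(\sigma^2\mid u)}=\frac k2\,\frac{E(\theta^2\mid u)}{E(\theta\mid u)}=\frac k2\{m(u)-u\}.
\]
\qed

\vspace{2ex}
\noindent\textbf{Proof of Theorem \ref{theorem:uniform}.}
Since $F(D)<1$, almost surely $M_N>D$ for all large $N$. For such $N$ we have $\hat\sigma_N^2-\hat\sigma_B^2=(k/2)(m_N-m)$ on $(0,D]$. Moreover, $m_N$ is nondecreasing on $[0,D]$. Indeed, if $u<v$, then $m_N(u)$ is a weighted mean of $m_N(v)$ and the observations in $[u,v)$, and these observations are smaller than $v\le m_N(v)$.

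Suppose first that $B(0)<\infty$, as Kwon and Zhao do. Then $A(0)\le B(0)+A(1)<\infty$, so $m$ is continuous on $[0,D]$. Given $\epsilon>0$, choose $0=u_0<\cdots<u_r=D$ so that $m$ varies by at most $\epsilon$ on each $[u_{l-1},u_l]$. For $u$ in this interval, monotonicity gives
\begin{equation}\label{eqn:sandwich}
m_N(u_{l-1})-m(u_{l-1})-\epsilon\ \le\ m_N(u)-m(u)\ \le\ m_N(u_l)-m(u_l)+\epsilon .
\end{equation}
By the strong law, $m_N(u_l)=A_N(u_l)/B_N(u_l)\to m(u_l)$ almost surely at each of the finitely many grid points. Hence $\limsup_N\sup_{[0,D]}|m_N-m|\le\epsilon$ almost surely. Letting $\epsilon\downarrow0$ along a sequence proves the theorem under the original assumptions.

Now suppose that $B(0)=\infty$. For $0<u<\eta$ we have $0\le m(u)\le\eta+A(\eta)/B(u)$, and $B(u)\to\infty$ as $u\downarrow0$. Since $\eta>0$ is arbitrary, $m(u)\to0$ as $u\downarrow0$. Set $m(0)=0$ and redefine $m_N(0)=0$. Then $m$ is continuous on $[0,D]$, $m_N$ is still nondecreasing, and the error at $u_0=0$ vanishes. The preceding paragraph applies, with the strong law used only at $u_1,\ldots,u_r$.
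\qed

\vspace{2ex}
\noindent\textbf{Remark.}
We did not use Theorem 3.1 of \cite{Kwon:Zhao:2023}, which states that $A_N\to A$ and $B_N\to B$ uniformly, almost surely, when $A(0)$ and $B(0)$ are finite. It also follows from (\ref{eqn:sandwich}). Replace $(m_N,m)$ by $(-A_N,-A)$ or $(-B_N,-B)$ and take $u_r=\infty$. In each pair the first function is nondecreasing, the second is continuous on $[0,\infty]$, and both vanish at infinity.

\end{document}
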